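\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\title[Generic invariance for varieties of lc Fano type]
{On generic invariance and reduction modulo $p$ for varieties of lc Fano type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{stepa}{Step}
\newtheorem{stepb}{Step}
\newtheorem{stepc}{Step}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
We show that, in every dimension at least three, being of log canonical Fano type does not pass from a Zariski dense set of fibers of a family to its geometric generic fiber, and that it does so for surfaces.
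We also answer the log canonical form of a question of Schwede and Smith in the negative, and we construct a singular point that is an lc center for every lc boundary but is a center of $F$-purity modulo no large prime.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Varieties are defined over an algebraically closed field, whose characteristic is arbitrary unless it is specified.

\medskip
\noindent\textbf{Families of varieties of lc Fano type.}
A normal projective variety $X$ is of \emph{Fano type} (resp.~of \emph{lc Fano type}) if there is an effective $\QQ$-divisor $\Delta$ such that $(X,\Delta)$ is klt (resp.~lc) and $-(K_X+\Delta)$ is ample.
The two classes behave alike in the minimal model program.
For example, over $\CC$ every MMP terminates for an lc pair whose boundary contains an ample divisor (\cite{huhuang}).

The boundary is not part of the data, so it is not clear how these conditions behave in families.
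The \emph{generic invariance problem} asks whether the geometric generic fiber of a family is of Fano type as soon as a Zariski dense set of fibers is (\cite{clz}, \cite{kim}).
Kim \cite{kim} proved this for surfaces, and for families in which those fibers have constant anticanonical volume.
The parallel question for Mori dream spaces is studied in \cite{leenagaoka}.

We settle the log canonical form of the problem in every dimension.
Our main result is the following.

\begin{thm}\label{thm-main}
Let $n\geq 3$ and $S=\Spec\ZZ\bigl[t,\frac{1}{2t(t+1)}\bigr]$.
There is a flat projective morphism $\mathcal{X}\to S$ with the following properties.
Let $k$ be an algebraically closed field of characteristic different from two, let $\tau\in k\setminus\{0,-1\}$, and let $X_\tau$ be the fiber over the $k$-point $t=\tau$.
\begin{enumerate}
\item
$X_\tau$ is a normal variety of dimension $n$ with exactly one singular point, and it is of Calabi--Yau type.
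\item
$X_\tau$ is of lc Fano type if and only if $\tau$ is a root of unity.
\item
If $\tau$ is a root of unity, then there is an lc pair $(X_\tau,\Delta)$ with exactly one lc place such that $-(K_{X_\tau}+\Delta)$ is ample.
\item
If $(X_\tau,\Delta)$ is lc, $-(K_{X_\tau}+\Delta)$ is ample, and $N\Delta$ is integral for a positive integer $N$, then the order of $\tau$ is at most $N$.
\end{enumerate}
\end{thm}

Over $\CC$ we obtain a family over a curve in which the fibers of lc Fano type form a countably infinite set.
Over $\ZZ$, or over $\overline{\mathbb{F}}_p$ with $p$ odd, \emph{all} geometric fibers over closed points are of lc Fano type, and the geometric generic fiber is not.
By (3), the phenomenon already occurs for pairs that fail to be klt at a single valuation.
By (4), the members of a bounded family of varieties of lc Fano type need not carry lc Fano boundaries with bounded denominators.

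The dimension in Theorem \ref{thm-main} cannot be lowered.

\begin{thm}\label{thm-surface}
Let $S$ be an integral Noetherian scheme, and let $\mathcal{X}\to S$ be a flat projective morphism whose geometric fibers are normal surfaces.
Suppose that the geometric fibers over a Zariski dense subset of $S$ are of lc Fano type.

Then the geometric generic fiber is of lc Fano type.
\end{thm}

\noindent\textbf{Reduction modulo $p$.}
In characteristic $p>0$, a normal projective variety that is $F$-split along every effective divisor, that is, a globally $F$-regular variety, is of Fano type (\cite{ss}).
Schwede and Smith \cite[Section 7]{ss} asked whether a complex variety is of Fano type if its reductions modulo all large primes are globally $F$-regular.
This is known for surfaces (\cite{okawa}, \cite{gongyotakagi}, \cite{hwangpark}) and for $\QQ$-factorial Mori dream spaces (\cite{gost}).

In the same correspondence, a variety that is $F$-split along one ample divisor is of lc Fano type.
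The resulting log canonical form of the question has a negative answer.

\begin{thm}\label{thm-modp}
For every $n\geq3$ there is a flat projective scheme over $\ZZ[\frac16]$, whose geometric fibers are normal varieties of dimension $n$, such that
\begin{itemize}
\item
the fiber over $\overline{\mathbb{F}}_p$ is of lc Fano type for every $p\geq5$,
\item
the fiber over $\overline{\mathbb{F}}_p$ is $F$-split along an ample effective Cartier divisor for every $p\geq17$, and
\item
the fiber over $\CC$ is not of lc Fano type.
\end{itemize}
\end{thm}

There is no such surface, by Theorem \ref{thm-surface}.

The example has a local counterpart.
For a fixed lc pair, the lc centers reduce to centers of $F$-purity of the reduced pair (\cite{schwede}).
One may hope that a point which is an lc center for every choice of boundary reduces to a center of $F$-purity of the variety itself.
This is not the case.

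\begin{thm}\label{thm-local}
For every $d\geq4$ there are a normal complex affine variety $Z$ of dimension $d$ and a closed point $o\in Z$ such that
\begin{itemize}
\item
$(Z,\Delta)$ is lc for some effective $\QQ$-divisor $\Delta$,
\item
$o$ is an lc center of every pair $(Z,\Delta)$ that is lc near $o$, and
\item
modulo every sufficiently large prime, $Z$ is $F$-pure and $o$ is not a center of $F$-purity of $Z$.
\end{itemize}
\end{thm}

We do not settle the two original questions, which concern klt pairs.
None of our examples is of Fano type, and none is $\QQ$-Gorenstein (Remark \ref{rem-limits}).

Let us explain the construction and its relation to earlier work.
We start with a rational surface that has an anticanonical cycle and a $(-2)$-curve disjoint from the cycle.
The curve occurs in an effective anticanonical $\QQ$-divisor exactly when the normal bundle of the cycle is torsion.
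This dichotomy is the classical one behind Halphen pencils.
See \cite{ghk} for periods of such surfaces, and \cite{totaro}, \cite{cltu} for the use of torsion over finite fields in the study of cones of divisors.
Cones are also a well-known source of pathologies for lc pairs (\cite{gongyo}, \cite{zhang}).
The projective cone over our surface is of lc Fano type for every value of the parameter, so it does not detect the dichotomy.
The additional step is to blow up the $(-2)$-curve in the hyperplane at infinity.
Log canonicity at the vertex and ampleness along the lines over that curve then force the boundary to contain the cone over the curve.
The proof of Theorem \ref{thm-surface} uses the Zariski decomposition of the anticanonical divisor, as do the proofs for klt surfaces in \cite{okawa}, \cite{gongyotakagi} and \cite{hwangpark}.

\medskip
\noindent\textbf{Contents of the paper.}
Section \ref{sec2} fixes notation and states the standard facts that we need.
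Theorem \ref{thm-main} is proved in Section \ref{sec3}, Theorems \ref{thm-modp} and \ref{thm-local} in Section \ref{sec4}, and Theorem \ref{thm-surface} in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{Notation and definitions}
A \emph{pair} $(X,\Delta)$ is a normal variety with an effective $\QQ$-divisor such that $K_X+\Delta$ is $\QQ$-Cartier.
For klt and lc pairs we follow \cite{kollar}.
An \emph{lc place} of an lc pair is a prime divisor over $X$ with discrepancy $-1$, and its image on $X$ is an \emph{lc center}.
A normal projective variety $X$ is of \emph{Calabi--Yau type} if there is an lc pair $(X,B)$ with $K_X+B\sim_\QQ0$.

\subsection{Frobenius splittings}\label{subsec-frob}
Let $X$ be a normal variety in characteristic $p>0$, and write $q=p^e$.
Let $A$ be an effective Cartier divisor.
We say that $X$ is \emph{$F$-split along $A$} if the natural map $\OO_X\to F^e_*\OO_X(A)$ splits for some $e>0$.
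A closed point of $\Spec R$ with ideal $\mathfrak{m}$ is a \emph{center of $F$-purity} if every $R$-linear map $F^e_*R\to R$, for every $e>0$, sends $F^e_*\mathfrak{m}$ into $\mathfrak{m}$.

We use the following facts (see \cite[Chapter 1]{brionkumar} and \cite{ss}).
\begin{enumerate}
\item[(F1)]
A nonzero $k(X)$-linear map $\psi\colon F^e_*k(X)\to k(X)$ corresponds to a rational section of $\omega_X^{\otimes(1-q)}$.
We denote the divisor of this section by $\dv\psi$.
The map $\psi$ sends $F^e_*\OO_X(A)$ into $\OO_X$ if and only if $\dv\psi\geq A$.
Hence $X$ is $F$-split along $A$ if $\dv\psi\geq A$ and $\psi(1)$ is a nonzero constant.
\item[(F2)]
For $u\in k(X)^*$, the map $f\mapsto\psi(uf)$ has divisor $\dv\psi+\dv u$.
The $r$-th iterate of $\psi$ has divisor $(1+q+\cdots+q^{r-1})\dv\psi$.
\item[(F3)]
Let $w$ be a variable.
Extend $\psi$ to $k(X)(w)$ by sending $fw^i$ to $\psi(f)w^{i/q}$ if $q$ divides $i$, and to $0$ otherwise.
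If $\psi$ corresponds to $\sigma$, then the extension corresponds to $\sigma\otimes(dw/w)^{\otimes(1-q)}$.
\item[(F4)]
An $F$-split scheme is reduced and weakly normal.
An elliptic curve is $F$-split if and only if it is ordinary.
\end{enumerate}

\subsection{Zariski decompositions}
A pseudo-effective $\QQ$-divisor $\Theta$ on a smooth projective surface has a unique decomposition $\Theta=P+N$ into $\QQ$-divisors such that $P$ is nef, $N$ is effective with negative definite (or empty) support, and $P\cdot N=0$.
The divisor $\Theta$ is big if and only if $P^2>0$.
If $\Theta$ is effective, then so is $P$ (\cite{zariski}, \cite[Chapter 14]{badescu}).

\begin{lem}\label{lem-zariski}
Let $\Theta=P+N$ be as above, and let $\Gamma$ be an effective $\QQ$-divisor such that $\Theta-\Gamma$ is nef.
Then $N\leq\Gamma$.
\end{lem}

\begin{proof}
Write $N-\Gamma=N'-\Gamma'$ with effective $N'$ and $\Gamma'$ without common components.
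Then $N'\leq N$, and
$0\leq(\Theta-\Gamma)\cdot N'=(P+N'-\Gamma')\cdot N'\leq N'^2$.
So $N'=0$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec3}

Fix an algebraically closed field $k$ of characteristic different from two and an element $\tau\in k\setminus\{0,-1\}$.
Let $m\in\ZZ_{>0}\cup\{\infty\}$ be the order of $\tau$ in $k^*$.

\subsection{The surfaces}\label{subsec-surf}
Let $x,y$ be affine coordinates on $\PP^1\times\PP^1$.
Let $Y=Y_\tau$ be the blow-up at the eight distinct points
\[
(0,\pm1),\quad(\infty,\pm1),\quad(\pm1,0),\quad(1,\infty),\quad(-\tau,\infty).
\]
Each of the four lines $x=0$, $x=\infty$, $y=0$, $y=\infty$ contains two of these points.
Let $D\subset Y$ be the strict transform of the union of the four lines.
It is a cycle of four $(-2)$-curves, and the form $\frac{dx}{x}\wedge\frac{dy}{y}$ has divisor $-D$ on $Y$.
Thus $K_Y+D\sim0$.
The divisor $D$ has degree zero on each of its components, so it is nef and $D^2=0$.

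Let $\theta\subset Y$ be the strict transform of the line $y=1$.
This line meets the four lines only at $(0,1)$ and $(\infty,1)$, and it does so transversally.
Hence $\theta$ is a smooth rational curve disjoint from $D$.

\begin{lem}\label{lem-halphen}
We have $h^0(Y,ND)=1$ for $0\leq N<m$.

If $m<\infty$, then $h^0(Y,mD)=2$, and there is a morphism $u\colon Y\to\PP^1$ such that $u^*(\infty)=mD$ and $u^*(0)\geq\theta$.
\end{lem}

\begin{proof}
Let $N\geq1$.
The line bundle $\OO_D(ND)$ has degree zero on every component of the cycle $D$, and its Euler characteristic is zero.
So either it is trivial, or both of its cohomology groups vanish.

We identify $D$ with the union of the four lines.
Then $\OO_D(ND)$ is trivial if and only if $\OO(2N,2N)|_D$ has a section whose divisor is $N$ times the sum of the eight points.
On the lines $y=0$, $y=\infty$, $x=0$ and $x=\infty$, such a section is given respectively by
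\[
a(x^2-1)^N,\qquad b(x-1)^N(x+\tau)^N,\qquad c(y^2-1)^N,\qquad d(y^2-1)^N
\]
with $a,b,c,d\in k^*$.
The gluing conditions at $(0,0)$, $(\infty,0)$, $(0,\infty)$ and $(\infty,\infty)$ are
\[
a=c,\qquad a=(-1)^Nd,\qquad(-\tau)^Nb=c,\qquad b=d.
\]
They have a solution if and only if $\tau^N=1$.

We have $H^1(Y,\OO_Y)=0$.
By induction on $N$, the exact sequences
\[
0\to\OO_Y((N-1)D)\to\OO_Y(ND)\to\OO_D(ND)\to0
\]
give $h^0(Y,ND)=1$ and $h^1(Y,ND)=0$ for $0\leq N<m$.
Suppose $m<\infty$.
The sequence for $N=m$ shows that $h^0(Y,mD)=2$ and that $\OO_Y(mD)$ has a section with no zeros on $D$.
So $|mD|$ is a base point free pencil.
It defines $u\colon Y\to\PP^1$ with $u^*(\infty)=mD$.
The complete curve $\theta$ is disjoint from $D$, so $u$ is constant on it.
We subtract this constant from $u$.
\end{proof}

\subsection{Blown-up cones}\label{subsec-cone}
Fix $n\geq3$, and put
\[
W=Y\times\PP^{n-3}\qquad\text{and}\qquad C=\theta\times\PP^{n-3}.
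\]
Let $L$ be a very ample divisor on $W$, and let
\[
V=\Proj\Bigl(\bigoplus_{i\geq0}H^0(W,iL)\Bigr)[z],\qquad\deg z=1,
\]
be the projective cone.
It is normal, and it is smooth outside its vertex.
The hyperplane $H=\{z=0\}$ is an ample Cartier divisor isomorphic to $W$.
We define $X=X_\tau$ to be the blow-up of $V$ along $C\subset H$, and we denote the vertex by $v\in X$.

Let $g\colon\widetilde X\to X$ be the standard resolution of the vertex.
Thus $\widetilde X$ is obtained from the $\PP^1$-bundle $\PP_W(\OO_W\oplus\OO_W(L))$ by blowing up the copy of $C$ in its positive section.
Let $\pi\colon\widetilde X\to W$ be the projection.
We use four prime divisors on $\widetilde X$:
\begin{itemize}
\item
the section $S_0=g^{-1}(v)\simeq W$, for which $S_0|_{S_0}\sim-L$,
\item
the strict transform $S_\infty$ of $H$,
\item
the exceptional divisor $E$ over $C\subset H$, and
\item
the strict transform $G$ of the cone over $C$.
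\end{itemize}
We denote the images of $S_\infty$ and $E$ on $X$ by the same letters.

The center of the blow-up has codimension two and lies in the positive section.
So the formula for the canonical divisor of a $\PP^1$-bundle gives
\begin{equation}\label{eq-can}
K_{\widetilde X}+S_0+S_\infty\sim\pi^*K_W,\qquad\text{and we have}\qquad\pi^*C=E+G.
\end{equation}
The divisor $G$ is a $\PP^1$-bundle over $C$.
It meets $S_0$ along $C$ and is disjoint from $S_\infty$.
Therefore every fiber $\ell$ of $G\to C$ satisfies
\begin{equation}\label{eq-line}
(K_{\widetilde X}+S_0)\cdot\ell=(\pi^*K_W-S_\infty)\cdot\ell=0.
\end{equation}
These curves are not contracted by $g$.

The pullback of $H$ to $X$ is $S_\infty+E$, and $-E$ is ample over $V$.
We fix an integer $a\gg0$, so that
\begin{equation}\label{eq-ample}
A=aS_\infty+(a-1)E
\end{equation}
is an ample effective Cartier divisor on $X$.

\begin{lem}\label{lem-existence}
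The variety $X$ is of Calabi--Yau type.

If $m<\infty$, then there is an lc pair $(X,\Delta)$ such that $-(K_X+\Delta)$ is ample and $S_0$ is its only lc place.
\end{lem}

\begin{proof}
If $m=\infty$, put $\Gamma_Y=D$.
If $m<\infty$, take $u$ as in Lemma \ref{lem-halphen} and put
\[
\Gamma_Y=(1-\eta)D+\frac{\eta}{m}\,u^*(0)
\]
for a small rational number $\eta>0$.
In both cases $K_Y+\Gamma_Y\sim_\QQ0$ and $(Y,\Gamma_Y)$ is lc.
In the second case $\theta\subset\Supp\Gamma_Y$, and $(Y,\Gamma_Y)$ is klt because $D$ and $u^*(0)$ are disjoint.

If $n=3$, put $\Gamma=\Gamma_Y$.
If $n>3$, let $\Gamma$ be the sum of the pullback of $\Gamma_Y$ and one half of the pullback of $2(n-2)$ general hyperplanes in $\PP^{n-3}$.
Then $K_W+\Gamma\sim_\QQ0$, and $(W,\Gamma)$ has a log resolution because $Y$ is a surface.

Consider the pair on $\PP_W(\OO_W\oplus\OO_W(L))$ whose boundary is the sum of the two disjoint sections and the pullback of $\Gamma$.
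By pulling the bundle back to a log resolution of $(W,\Gamma)$, we see that this pair is lc.
If $m<\infty$, its only lc places are the two sections.
By \eqref{eq-can}, its crepant pullback to $\widetilde X$ is $(\widetilde X,S_0+S_\infty+\pi^*\Gamma)$.
Put $B=g_*(S_\infty+\pi^*\Gamma)$.
Then $K_X+B\sim_\QQ0$, and $(X,B)$ is crepant to these pairs.
So $X$ is of Calabi--Yau type.

Suppose $m<\infty$.
Since $C\subset\Supp\Gamma$, both $S_\infty$ and $E$ are components of $B$.
So $\Delta=B-\epsilon A$ is effective for a small rational number $\epsilon>0$.
The pair $(X,\Delta)$ is lc, and $-(K_X+\Delta)\sim_\QQ\epsilon A$.
The divisor $A$ contains $S_\infty$ and misses $v$, so $S_0$ is the only lc place.
\end{proof}

The next lemma is the obstruction.
It makes no assumption on singularities, because we apply it again in the proof of Theorem \ref{thm-local}.

\begin{lem}\label{lem-obstruction}
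Let $(X,M)$ be a pair, and let $N$ be a positive integer such that $NM$ is integral.
Let $M'$ be the strict transform of $M$ on $\widetilde X$, and define $j\in\QQ$ by
\[
K_{\widetilde X}+M'+(1+j)S_0=g^*(K_X+M).
\]
\begin{enumerate}
\item
We have $j\geq0$.
\item
If $j=0$ and $-(K_X+M)$ is ample, then $m\leq N$.
\end{enumerate}
\end{lem}

\begin{proof}
We restrict the defining equation to $S_0\simeq W$, which $g$ contracts to a point.
This gives
\[
K_W+M'|_{S_0}-jL\sim_\QQ0.
\]
Let $\Gamma$ be the restriction of $M'|_{S_0}$ to a slice $Y\times\{\mathrm{pt}\}$ that is not contained in its support.
Then $\Gamma$ is effective, and
\begin{equation}\label{eq-restriction}
\Gamma\sim_\QQ D+jL|_Y.
\end{equation}
The divisor $D$ is nef with $D^2=0$, so $0\leq\Gamma\cdot D=j\,(L|_Y\cdot D)$.
This proves (1).

Under the hypotheses of (2), equation \eqref{eq-line} gives
\[
M'\cdot\ell=g^*(K_X+M)\cdot\ell<0
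\]
for every fiber $\ell$ of $G\to C$.
Hence $G\subset\Supp M'$.
Since $G\cap S_0=C$, we obtain $\theta\subset\Supp\Gamma$.
The divisor $NM'$ is Cartier because $\widetilde X$ is smooth, so $N\Gamma$ is integral.
The Picard group of $Y$ is torsion free, so \eqref{eq-restriction} gives $N\Gamma\sim ND$.
On the other hand $N\Gamma\neq ND$, because $\theta\not\subset D$.
Thus $h^0(Y,ND)\geq2$, and $m\leq N$ by Lemma \ref{lem-halphen}.
\end{proof}

\begin{rem}\label{rem-limits}
By Lemma \ref{lem-obstruction} (1), no pair $(X,M)$ is klt at $v$.
In particular $v$ is a singular point, and $X$ is never of Fano type.
Moreover $K_X$ is not $\QQ$-Cartier.
Otherwise \eqref{eq-restriction} with $M=0$ would give $D+jL|_Y\sim_\QQ0$ with $j\geq0$.
\end{rem}

\subsection{The family}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Since $2$, $t$ and $t+1$ are units on $S$, the eight points of Subsection \ref{subsec-surf}, with $t$ in place of $\tau$, are disjoint sections of $(\PP^1\times\PP^1)_S$ that avoid the four corners.
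Blowing them up and taking the product with $\PP^{n-3}$, we obtain a smooth projective morphism $f\colon\mathcal{W}\to S$.
The line $y=1$ gives a divisor $\mathcal{C}\subset\mathcal{W}$ that is smooth over $S$.

Let $\mathcal{L}$ be a relatively very ample line bundle such that $R^bf_*\mathcal{L}^{i}=0$ for all $b>0$ and $i>0$.
Then the sheaves $f_*\mathcal{L}^i$, $i\geq0$, are locally free, and their formation commutes with base change.
So the relative projective cone is flat over $S$, and its geometric fibers are the cones $V$ of Subsection \ref{subsec-cone}.
Let $\mathcal{X}$ be its blow-up along the copy of $\mathcal{C}$ in the hyperplane at infinity.
The center is smooth over $S$ and lies in the locus where the cone is smooth over $S$.
Hence $\mathcal{X}\to S$ is flat and projective, and its geometric fibers are the varieties $X_\tau$.

Assertion (1) follows from Lemma \ref{lem-existence} and Remark \ref{rem-limits}, and (3) is part of Lemma \ref{lem-existence}.
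For (4), apply Lemma \ref{lem-obstruction} to $M=\Delta$.
Log canonicity gives $j\leq0$, so $j=0$, and therefore $m\leq N$.
Finally, (2) follows from (3) and (4).
\end{proof}

\section{Proof of Theorem \ref{thm-modp} and Theorem \ref{thm-local}}\label{sec4}

We keep the notation of Section \ref{sec3}.

\subsection{Splittings along an ample divisor}

\begin{lem}\label{lem-split-surface}
Suppose that $k$ has characteristic $p\geq17$ and that $m<\infty$.
Then there are $e>0$ and a map $\psi\colon F^e_*\OO_Y\to\OO_Y$ such that $\dv\psi\geq\theta$ and $\psi(1)$ is a nonzero constant.
\end{lem}

\begin{proof}
We regard the morphism $u$ of Lemma \ref{lem-halphen} also as a rational function.
For $c\in\PP^1$, let $F_c$ be its scheme-theoretic fiber over $c$.

\begin{stepa}\label{stepa1}
We first show that $F_c$ is not $F$-split for some $c\in k^*$.

The Stein factorization of $u$ passes through a smooth rational curve.
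Since $h^0(Y,mD)=2$, this curve has degree one over $\PP^1$.
So $u_*\OO_Y=\OO_{\PP^1}$.
The divisor $K_Y\sim-D$ has degree zero on all components of fibers, so $u$ is a relatively minimal fibration of genus one.
Its generic fiber is smooth because $p\geq5$ (\cite[Chapter 7]{badescu}).

Let $J\colon\PP^1\to\PP^1$ be the $j$-invariant of the Jacobian fibration.
The Kodaira types of the fibers of $u$ and of its Jacobian agree up to multiplicity (\cite[Theorem 6.6]{llr}).
The fiber $F_\infty=mD$ has type ${}_m\mathrm{I}_4$, so $J$ has a pole at $\infty$.
In particular $J$ is surjective.
For $p\geq17$ there are at least two supersingular $j$-invariants (\cite[V, Theorem 4.1]{silverman}), and at most one of them is $J(0)$.
Hence $J(c)$ is supersingular for some $c\in k^*$.

Suppose that this $F_c$ is $F$-split.
By (F4) it is reduced and weakly normal, so it has type $\mathrm{I}_r$ for some $r\geq0$.
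Since $J(c)\neq\infty$, we have $r=0$.
Then $F_c$ is a supersingular elliptic curve, which contradicts (F4).
\end{stepa}

\begin{stepa}\label{stepa2}
Let $\phi\colon F_*k(x,y)\to k(x,y)$ be obtained from the $p$-th root map of $k$ by applying (F3) to $x$ and $y$.
Then $\phi(1)=1$, and $\dv\phi=(p-1)D$ on $Y$.
We show that $\phi(u^i)$ is a nonzero constant for some $1\leq i\leq p-1$.

By (F1), $\phi$ maps $F_*\OO_Y((p-1)D)$ into $\OO_Y$.
Twisting by $\OO_Y((m-1)D)$, we see that it maps $F_*\OO_Y((pm-1)D)$ into $\OO_Y((m-1)D)$.
For $i\leq p-1$, the function $u^i$ is a section of $\OO_Y((pm-1)D)$.
Hence $\phi(u^i)\in H^0(Y,(m-1)D)$, and this space consists of the constants by Lemma \ref{lem-halphen}.

Suppose that $\phi(u^i)=0$ for all $1\leq i\leq p-1$.
Let $c\in k^*$.
On $Y\setminus D$ consider the map
\[
\phi_c(f)=\phi\bigl((u-c)^{p-1}f\bigr).
\]
We have $\phi_c((u-c)f)=(u-c)\phi(f)$, so $\phi_c$ induces a map $F_*\OO_{F_c}\to\OO_{F_c}$.
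By the binomial formula, $\phi_c(1)=\phi((-c)^{p-1})$ is a nonzero constant.
Thus $F_c$ is $F$-split for every $c\in k^*$, contrary to Step \ref{stepa1}.
\end{stepa}

\begin{stepa}
Take $i$ as in Step \ref{stepa2}, and choose $e$ with $p^e>im$.
Put $\psi(f)=\phi^e(u^if)$.
By (F2),
\[
\dv\psi=(p^e-1)D+i\dv u=(p^e-1-im)D+iF_0\geq\theta.
\]
Finally, $\psi(1)=\phi^{e-1}(\phi(u^i))$ is a nonzero constant.
\qedhere
\end{stepa}
\end{proof}

\begin{lem}\label{lem-split}
Under the hypotheses of Lemma \ref{lem-split-surface}, the variety $X$ is $F$-split along the ample divisor $A$ of \eqref{eq-ample}.
\end{lem}

\begin{proof}
Let $\psi$ be as in Lemma \ref{lem-split-surface}, and put $q=p^e$.
Applying (F3) to affine coordinates on $\PP^{n-3}$, we extend $\psi$ to a map $\psi_W$ on $k(W)$ with $\dv\psi_W\geq C$.
We apply (F3) once more, to a fiber coordinate $w$ of the line bundle $L$, and obtain a map $\psi_X$ on $k(X)$ with $\psi_X(1)=\psi(1)$.

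If $\alpha$ is a local generator of $\omega_W$, then $\alpha\wedge dw/w$ generates $\omega_{\widetilde X}(S_0+S_\infty)$; this is the isomorphism \eqref{eq-can}.
Hence the divisor of $\psi_X$ on $\widetilde X$ is
\[
(q-1)(S_0+S_\infty)+\pi^*\dv\psi_W.
\]
Since $\pi^*C\geq E$, the divisor of $\psi_X$ on $X$ is at least $S_\infty+E$.
By (F2), a sufficiently high iterate of $\psi_X$ has divisor at least $A$, and it sends $1$ to a nonzero constant.
The lemma follows from (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-modp}]
Restrict the family of Theorem \ref{thm-main} to $\Spec\ZZ[\frac16]$ by putting $t=2$.
The element $2$ has infinite order in $\CC^*$ and finite order in $\overline{\mathbb{F}}_p^{\,*}$ for $p\geq5$.
So the assertions follow from Theorem \ref{thm-main} (2) and Lemma \ref{lem-split}.
\end{proof}

\subsection{Lc centers and centers of $F$-purity}

\begin{proof}[Proof of Theorem \ref{thm-local}]
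Let $X$ be the complex variety of Subsection \ref{subsec-cone} with $n=d-1$ and $\tau=2$.
Put
\[
R=\bigoplus_{i\geq0}H^0(X,iA),\qquad Z=\Spec R,
\]
and let $o$ be the vertex.
By Lemma \ref{lem-existence} there is an lc pair $(X,B)$ with $K_X+B\sim_\QQ0$.
The affine cone over such a pair is lc (\cite[Lemma 3.1]{kollar}).
This is the first assertion.

\begin{stepb}
We prove the third assertion.
For $p\gg0$, the reduction of $R$ is the section ring $R_p$ of the reduction $(X_p,A_p)$.
By Lemma \ref{lem-split}, the map $\OO_{X_p}\to F^e_*\OO_{X_p}(A_p)$ splits for some $e$.
Twisting a splitting by $\OO_{X_p}(iA_p)$ and taking sections, we obtain an $R_p$-linear map
\[
\bigoplus_{i\in\ZZ}H^0\bigl(X_p,(p^ei+1)A_p\bigr)\longrightarrow R_p
\]
that sends the equation of $A_p$ to $1$.
Its source is a direct summand of $F^e_*R_p$.
So some map $F^e_*R_p\to R_p$ sends an element of degree one to $1$.
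Therefore $R_p$ is $F$-pure, and the vertex is not a center of $F$-purity.
\end{stepb}

\begin{stepb}\label{stepb2}
We return to characteristic zero and describe the sections of $-NK_Z$ for a positive integer $N$.

Let $\rho\colon\widetilde Z\to\widetilde X$ be the total space of $\OO_{\widetilde X}(-g^*A)$, with zero section $T$, and put $\Sigma=\rho^{-1}(S_0)$.
The natural morphism $h\colon\widetilde Z\to Z$ is a resolution with exceptional divisors $T$ and $\Sigma$, and $h^{-1}(o)=T$.
We have $\Sigma\simeq W\times\mathbb{A}^1$, with $T|_\Sigma=W\times\{0\}$, and
\[
K_{\widetilde Z}+T+\Sigma\sim\rho^*(K_{\widetilde X}+S_0).
\]
The grading of $R$ gives a decomposition
\[
H^0(Z,-NK_Z)=\bigoplus_{i\in\ZZ}H^0(X,-NK_X+iA).
\]
We regard these sections as rational sections of $-N(K_{\widetilde Z}+T+\Sigma)$.

Let $f_i\neq0$ be a section of degree $i$, and let $NM$ be its divisor on $X$.
Then $K_X+M\sim_\QQ\frac{i}{N}A$.
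In the notation of Lemma \ref{lem-obstruction}, the divisor of $f_i$ on $\widetilde Z$ is
\[
iT+N\rho^*M'+Nj\Sigma.
\]
That lemma gives $j\geq0$.
Since $m=\infty$, it gives $j>0$ if $i<0$.
Thus every section $f=\sum f_i$ of $-NK_Z$ is regular at the generic point of $\Sigma$, and
$f|_\Sigma=\sum_{i\geq0}f_i|_\Sigma$
has no pole along $W\times\{0\}$.
\end{stepb}

\begin{stepb}
Let $(Z,\Delta)$ be lc near $o$, and suppose that $o$ is not an lc center.
Near $o$ we have $N\Delta=\dv f$ for some $N>0$ and some $f\in H^0(Z,-NK_Z)$.
Let $s\in R$ be a general homogeneous element of large degree $b$.
It vanishes identically neither on $h(\Sigma)$ nor on any lc center through $o$, since all of these have positive dimension.
So $(Z,\Delta+\eta\dv s)$ is lc near $o$ for a small rational number $\eta>0$.

Over a neighborhood of $o$, the crepant pullback of this pair to $\widetilde Z$ is given by the divisor
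\[
\Sigma+\Psi,\qquad\Psi=T+\tfrac1N\dv_{\widetilde Z}f+\eta\dv_{\widetilde Z}s.
\]
By Step \ref{stepb2} and log canonicity, $\Sigma$ is not a component of $\Psi$.
By adjunction, all coefficients of $\Psi|_\Sigma$ over a neighborhood of $o$ are at most one.
This direction of adjunction does not require $\Psi$ to be effective, as one sees on a log resolution.
By Step \ref{stepb2}, however, the coefficient of $W\times\{0\}$ in $\Psi|_\Sigma$ is at least $1+\eta b$.
This contradiction proves the second assertion.
\qedhere
\end{stepb}
\end{proof}

\section{Families of surfaces}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm-surface}]
In this section $X$ denotes the geometric generic fiber, and $g\colon Y\to X$ is its minimal resolution.
We divide the proof into four steps.

\begin{stepc}\label{stepc1}
In this step we spread out $g$ and divide the proof into two cases.

The hypothesis is preserved if we replace $S$ by a dense open subset, or by an integral scheme that is finite and surjective over $S$.
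So any finite collection of curves, morphisms, blow-ups and linear equivalences on $Y$ may be assumed to extend over $S$.
We may also assume that the extended curves are flat with geometrically integral fibers, and that distinct curves remain distinct.
Their intersection numbers are then constant.
We do this for $g$ and its exceptional curves.
Then $g_s\colon Y_s\to X_s$ is the minimal resolution for every geometric fiber $X_s$, and its exceptional curves correspond to those of $g$.

Call $s$ \emph{good} if $X_s$ is of lc Fano type.
Good points remain dense after each of these replacements.
For a good point $s$, choose an lc Fano boundary on $X_s$, and let $(Y_s,\Gamma)$ be its crepant pullback.
Since $g_s$ is minimal, $\Gamma$ is effective.
Thus
\begin{equation}\label{eq-good}
(Y_s,\Gamma)\text{ is lc},\qquad-(K_{Y_s}+\Gamma)=g_s^*H\quad\text{with $H$ ample}.
\end{equation}
In particular $-K_{Y_s}$ is big.
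By semicontinuity, $Y$ has Kodaira dimension $-\infty$.
So either $Y$ is rational, or it has a ruling over a curve of positive genus.
\end{stepc}

\begin{stepc}
In this step we treat the case where $Y$ has a ruling $Y\to B$ over a curve of positive genus.
We extend the ruling over $S$, fix a good point $s$, and denote by $F$ a fiber of $Y_s\to B_s$.

We claim that some $g_s$-exceptional curve dominates $B_s$.
Otherwise the ruling factors through $X_s$, so $-(K_{Y_s}+\Gamma)-\epsilon F$ is nef for a small $\epsilon>0$.
Push this divisor forward to a relatively minimal model $Y'\to B_s$.
We obtain a nef divisor $-(K_{Y'}+\Gamma')-\epsilon F$, where the coefficients of $\Gamma'$ lie in $[0,1]$.
If $Y'$ contains an integral curve $Q$ with $Q^2<0$, then $Q$ dominates $B_s$, and
\[
(K_{Y'}+\Gamma')\cdot Q\geq(K_{Y'}+Q)\cdot Q\geq0,\qquad F\cdot Q>0.
\]
This contradicts nefness.
If there is no such curve, then $\Gamma'$ is nef, and hence so is $-K_{Y'}-\epsilon F$.
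But $(K_{Y'}+\epsilon F)^2=K_{Y'}^2-4\epsilon<0$.
The claim follows.

Let $Q\subset Y_s$ be an exceptional curve that dominates $B_s$, and let $\gamma$ be its coefficient in $\Gamma$.
Then
\[
0=(K_{Y_s}+\Gamma)\cdot Q=(2p_a(Q)-2)+(\gamma-1)Q^2+(\Gamma-\gamma Q)\cdot Q,
\]
and the three terms are nonnegative.
So $p_a(Q)=1$, $\gamma=1$, and no other component of $\Gamma$ meets $Q$.
Since $g_s^*H\cdot F>0$, we have $\Gamma\cdot F<2$.
Hence $Q$ is a section, and $B_s$ has genus one.

Suppose that some fiber is reducible, and let $Q'$ be its component that meets $Q$.
Then $Q'\not\subset\Supp\Gamma$, so $\Gamma\cdot Q'\geq1$.
We also have $K_{Y_s}\cdot Q'\geq-1$.
By \eqref{eq-good} both are equalities, and $Q'$ is a $(-1)$-curve contracted by $g_s$.
This contradicts minimality.

Therefore $K_Y^2=K_{Y_s}^2=0$.
So $Y$ is a $\PP^1$-bundle over an elliptic curve, and $g$ is the contraction of a negative section $Q_0$.
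A line bundle of positive degree on an elliptic curve has no first cohomology, so the bundle splits.
Thus there is a section $Q_\infty$ disjoint from $Q_0$, and $K_Y+Q_0+Q_\infty\sim0$.
It follows that $-K_X\sim g_*Q_\infty$ is an ample Cartier divisor and that $g^*K_X=K_Y+Q_0$.
Hence $X$ is of lc Fano type.
\end{stepc}

\begin{stepc}\label{stepc3}
From now on $Y$ is rational.
In this step we show that $X$ is $\QQ$-factorial and that $-K_Y$ is big.

For a good point $s$, the divisor $K_{X_s}$ has no sections, so $H^2(X_s,\OO_{X_s})=0$ by duality.
By semicontinuity $H^2(X,\OO_X)=0$.
Since $H^1(Y,\OO_Y)=0$, the Leray spectral sequence gives $R^1g_*\OO_Y=0$.
So $X$ has rational singularities, and it is $\QQ$-factorial by \cite[Proposition 17.1]{lipman}.

An ample divisor on $Y$ remains ample on $Y_s$ for some good point $s$, so it has positive intersection with $-K_Y$.
Hence $-K_Y$ is pseudo-effective.
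Let $-K_Y=P+N$ be its Zariski decomposition, and let $r>0$ be an integer such that $rP$ is integral.
The divisor $K_Y-rP$ has negative degree with respect to an ample divisor, so $h^2(Y,rP)=0$.
Since $-K_Y\cdot P=P^2$, the Riemann--Roch theorem gives
\[
h^0(Y,rP)\geq1+\tfrac12r(r+1)P^2>0.
\]
Thus $-K_Y$ is $\QQ$-linearly equivalent to an effective divisor.

We make an observation that is also needed in the next step.
Suppose that a reduced curve $\Xi\subset Y$ has been extended over $S$ as in Step \ref{stepc1}.
Then, for every effective $\QQ$-divisor supported on $\Xi$, the Zariski decomposition on $Y$ specializes to the Zariski decomposition on every $Y_s$.
Indeed, both parts are effective and supported on $\Xi$, so all the defining conditions can be read from the intersection matrix of $\Xi$.

Applying the observation at a good point, we obtain $P^2>0$.
So $-K_Y$ is big.
\end{stepc}

\begin{stepc}
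In this step we construct the boundary on $X$.

Let $A$ be an ample effective Cartier divisor on $X$.
By Step \ref{stepc3}, there are a rational number $\epsilon_0>0$ and an effective $\QQ$-divisor $\Theta\sim_\QQ-K_Y-\epsilon_0g^*A$.
For rational $\epsilon\in(0,\epsilon_0)$, put
\[
\Theta_\epsilon=\Theta+(\epsilon_0-\epsilon)g^*A\sim_\QQ-K_Y-\epsilon g^*A,
\]
and let $\Theta_\epsilon=P_\epsilon+N_\epsilon$ be its Zariski decomposition.
All these divisors are supported on $\Xi=\Supp(\Theta+g^*A)$.
We extend $A$, $\Theta$, $\Xi$ and a log resolution of $(Y,\Xi)$ over $S$.
This does not depend on $\epsilon$.

Now fix a good point $s$, and take $\Gamma$ and $H$ as in \eqref{eq-good}.
Choose $\epsilon$ so small that $H-\epsilon A_s$ is ample.
Then
\[
\Theta_{\epsilon,s}-\Gamma\sim_\QQ g_s^*(H-\epsilon A_s)
\]
is nef.
By the observation in Step \ref{stepc3} and Lemma \ref{lem-zariski}, we have $N_{\epsilon,s}\leq\Gamma$.
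So $(Y_s,N_{\epsilon,s})$ is lc.
Discrepancies on the simultaneous log resolution are the same on all fibers, hence $(Y,N_\epsilon)$ is lc.

Put $\Delta=g_*N_\epsilon$.
Since $X$ is $\QQ$-factorial and $P_\epsilon$ is nef, the divisor $g_*P_\epsilon$ is nef, and $g^*g_*P_\epsilon-P_\epsilon$ is effective.
Therefore
\[
-(K_X+\Delta)\sim_\QQ g_*P_\epsilon+\epsilon A
\]
is ample, and
\[
g^*(K_X+\Delta)=K_Y+N_\epsilon-(g^*g_*P_\epsilon-P_\epsilon)\leq K_Y+N_\epsilon.
\]
So $(X,\Delta)$ is lc, and $X$ is of lc Fano type.
\qedhere
\end{stepc}
\end{proof}

\end{document}
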